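\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vp}{\varpi}
\newcommand{\one}{\mathbf{1}}

\title[An inductive proof of Offen's spherical transfer theorem]
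{An Elementary Inductive Proof of\\ Offen's Spherical Transfer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the unramified quadratic extension of a $p$-adic field $F$, with $p$ odd. By a theorem of Offen, spherical test functions on $\GL_n(F)$ and on the invertible Hermitian matrices have matching Kloosterman orbital integrals whenever their Satake and Hironaka transforms agree. Mao and Wan recently deduced this locally from Jacquet's fundamental lemma for the unit element and the functional equations of Godement--Jacquet and Hironaka. We prove it by a short induction on $n$ that assumes none of these three results. The new step identifies the orbital integral at a diagonal matrix with last entry zero with a spherical orbital integral of rank $n-1$. The unit fundamental lemma follows as a special case.
\end{abstract}

\maketitle

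\section{Introduction}

\subsection{Background and earlier proofs}
Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ odd, and let $E$ be its unramified quadratic extension. The Jacquet--Ye fundamental lemma is an identity between Kloosterman integrals on $G'=\GL_n(F)$ and on the set $S$ of Hermitian matrices in $\GL_n(E)$. After Ng\^o's work in positive characteristic \cite{Ngo}, Jacquet proved it for the unit element \cite{J04} and then for the Hecke algebra of $\GL_n(E)$ \cite{J05}. Offen conjectured an extension to all compactly supported $\GL_n(\cO_E)$-invariant functions on $S$. He checked it for $n=2$ in \cite{O06} and proved it by global means in \cite[Theorem~10.1]{O09}; see also \cite[Theorem~8.1(3)]{FLO12}.

Mao and Wan \cite{MW1} have found a local proof. They show that the matching pairs form an ideal in a ring of symmetric Laurent polynomials. For this they quote Jacquet's inversion formula \cite{J03}, the functional equations of Godement--Jacquet \cite{GJ} and Hironaka \cite{H98}, and the Hall--Littlewood formulas for both spherical transforms. To see that the ideal contains $1$, they quote the main theorem of \cite{J04}, which is itself a case of Offen's theorem. For a different comparison, their later paper \cite{MW2} treats the unit and the Hecke algebra together, using the spectral theory of a family of unitary operators.

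This note proves Offen's theorem directly, unit case included. The only theorem we quote is the one needed to formulate the correspondence: the two spherical transforms are bijections. The rest uses a Gauss integral, Fourier inversion on $F$, and the Hermite normal form of a lattice.

\subsection{The theorem}
Put $\Lambda_n=\C[x_1^{\pm1},\dots,x_n^{\pm1}]^{\mathfrak S_n}$. Let $\cH_{G'}$ be the spherical Hecke algebra of $G'$, and let $\cH_S=C_c^\infty(S)^{\GL_n(\cO_E)}$. We have the transforms of Satake and Hironaka,
\[
\cS\colon\cH_{G'}\to\Lambda_n,\qquad \cH_\epsilon\colon\cH_S\to\Lambda_n,
\]
the second depending on a sign $\epsilon$. Write $\omega(t)=(-1)^{v(t)}$, and write $\Omega'$ and $\Omega$ for the Kloosterman integrals on $G'$ and $S$ with respect to an unramified character $\psi$. All definitions are recalled in Section~\ref{sec:notation}; they agree with those of \cite{MW1}.

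\begin{theorem}[Offen]\label{thm:main}
Let $n\ge1$ and $\epsilon=\pm1$. Suppose that $\Phi\in\cH_{G'}$ and $\Psi\in\cH_S$ have $\cS\Phi=\cH_\epsilon\Psi$. Then
\[
\Omega'[\Phi,\psi;a]=\epsilon^{v(\det a)}\prod_{k=1}^n\omega(a_k)^k\;\Omega[\Psi,\psi;a]
\]
for all $a=\diag(a_1,\dots,a_n)\in\GL_n(F)$.
\end{theorem}

\subsection{The proof in outline}
Each $P\in\Lambda_n$ determines a pair of test functions. Let $D_P(a)$ be the difference of their normalized orbital integrals. We study the space
\[
J=\{P\in\Lambda_n:\ D_P(a)=0\text{ whenever }|a_n|\le1\}.
\]
Multiplying $P$ by $e_n=x_1\cdots x_n$ dilates $D_P$ by a uniformizer. Since the test functions have compact support, $e_n^{-k}P\in J$ for large $k$. So the theorem follows once we know that $e_nJ\subset J$, and no matching pair has to be known in advance.

Let $P\in J$. Inverting and rescaling the matrix variable gives a pair whose difference is supported in $|a_1|\le1$. By Jacquet's inversion formula, the difference for the Fourier transforms of that pair is constant in $a_n$ on the disc $|a_n|\le1$. We evaluate the constant at $a_n=0$. There the orbital integrals are those of a pair in rank $n-1$, so the constant is zero by induction. This shows that $J$ is stable under the homogeneous components of $\prod_i(1-qx_i)/(1-x_i)$, and $e_n$ is a polynomial in these components.

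We also need the effect of each operation on spherical transforms. Up to a fixed factor, the spherical transform is the generating series of the orbital integrals with trivial character. We therefore carry a parameter $c$ in the character. Each computation gives a statement about Kloosterman integrals for $c=1$, and the corresponding statement about spherical transforms for $c=0$.

\subsection{Organization}
Section~\ref{sec:notation} sets up a common notation for the two sides, and Section~\ref{sec:elementary} treats the generating series and two symmetries. Section~\ref{sec:fourier} concerns the Fourier transform. The reduction of rank is in Section~\ref{sec:boundary}, and the induction is in Section~\ref{sec:proof}.

\subsection{Acknowledgment}
Several ideas are borrowed. Proposition~\ref{prop:jacquet} for $c=1$, and its proof by a Gauss integral, are Jacquet's \cite{J03}. So is the plan of proving a fundamental lemma by comparing supports before and after a Fourier transform \cite{J04}, which was taken up by Beuzart-Plessis \cite{BP}. From Mao and Wan \cite{MW1} we take the use of determinant shells and matrix inversion, and the idea that the components of the gamma factor are multipliers which generate the symmetric polynomials. Sakellaridis \cite{Sak} views Jacquet's transform as a deformation of an abelian Fourier transform, which is our case $c=0$. Lemma~\ref{lem:sigma} is a form of Tamagawa's identity \cite{Tam}, and its use in Section~\ref{sec:boundary} is modelled on the construction of Whittaker functions from Godement sections \cite{J09}. What we add is the reduction of rank in Proposition~\ref{prop:boundary} and the induction through $J$.

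\section{Notation and spherical transforms}\label{sec:notation}

\subsection{Fields and groups}
Let $\cO$, $\vp$, $v$ and $q$ be the ring of integers, a uniformizer, the valuation and the residue cardinality of $F$, and put $|t|=q^{-v(t)}$. The additive character $\psi$ has conductor $\cO$. To treat both sides at once, let
\[
(R,\eta)=(F\times F,\,1)\quad\text{or}\quad(E,\,-1),\qquad\qquad \chi(t)=\eta^{v(t)}|t|\quad(t\in F^\times).
\]
Let $z\mapsto\bar z$ be the nontrivial $F$-automorphism of $R$, and put $\tr z=z+\bar z$. The maximal order $\cO_R$ is self-dual for $\psi\circ\tr$, every unit of $\cO$ is the norm of a unit, and $\chi=|\cdot|$ on norms.

Put $g^*={}^t\bar g$ and $X[g]=g^*Xg$, also for rectangular $g$. Let $V_n=\{X\in M_n(R):X^*=X\}$, and let $S_n$ be its set of invertible elements. Put $K=\GL_n(\cO_R)$; then $K\cap S_n$ is the $K$-orbit of $1_n$. Let $N_n\subset\GL_n(R)$ be the upper unitriangular group, and let $w$ be the antidiagonal permutation matrix of the appropriate size. Measures on $F$, $R^n$, $V_n$ and $N_n$ give the integral points volume one.

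Let $\cA_n=C_c^\infty(S_n)^K$. For $R=E$ this is $\cH_S$. For $R=F\times F$, the first projection identifies $V_n$ with $M_n(F)$, the matrix $X[(g_1,g_2)]$ with ${}^tg_2Xg_1$, and $\cA_n$ with $\cH_{G'}$.

\subsection{Orbital integrals}
Let $d_i=d_i(X)$ be the leading principal minors of $X\in V_n$. If $d_1\cdots d_{n-1}\ne0$, then $X=a[u]$ for a unique $u\in N_n$ and a unique diagonal matrix
\[
a=(a',a_n)\in(F^\times)^{n-1}\times F.
\]
Here $d_i=a_1\cdots a_i$, and $d_iu_{ij}$ is a minor of $X$. For $f\in C_c^\infty(V_n)$ and $c\in\{0,\pm1\}$ put
\[
I^c_f(a)=\nu(a)\int_{N_n}f(a[u])\,\theta_c(u)\,du,
\]
where
\[
\nu(a)=\prod_{i<n}\chi(a_i)^{n-i},\qquad \theta_c(u)=\psi\Bigl(c\sum_{i<n}\tr u_{i,i+1}\Bigr).
\]
For fixed $a'$ the integrand is locally constant and compactly supported in $(u,a_n)$. Hence $I_f^c(a',\cdot)\in C_c^\infty(F)$. If $f$ is $K$-invariant, conjugating $u$ by diagonal elements of $K$ shows that $I_f^{-1}=I_f^1$, and that $I_f^0(a)$ depends only on the valuations of the $a_i$.

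The integral for $c=1$, without the factor $\nu(a)$, is by definition $\Omega'[f,\psi;a]$ when $R=F\times F$ and $\Omega[f,\psi;a]$ when $R=E$.

\subsection{Spherical transforms}
Define $\phi_\xi$ on $G'$ by $\phi_\xi({}^tuak)=\prod_i(q^{\frac{n+1}2-i}\xi_i)^{v(a_i)}$, for $u$ upper unitriangular, $a$ diagonal and $k\in\GL_n(\cO)$. The Satake transform is
\[
\cS\Phi(\xi)=\int_{G'}\Phi(g)\,\phi_\xi(g)\,dg,\qquad \vol(\GL_n(\cO))=1.
\]
For $R=E$ put $\sigma_z(X)=\int_K\prod_{i=1}^n|d_i(X[k])|^{s_i}\,dk$, where
\[
s_i=z_{i+1}-z_i-1-\tfrac{\pi\sqrt{-1}}{\log q}\quad(i<n),\qquad
s_n=-z_n+\tfrac{n-1}2-\tfrac{\pi\sqrt{-1}}{\log q},
\]
and $\operatorname{Re}s_i>0$ for $i<n$. Hironaka's transform is
\[
\cH_\epsilon\Psi(\epsilon q^{-z_1},\dots,\epsilon q^{-z_n})=\frac1{\sigma_z(1_n)}\int_S\Psi(X)\,\sigma_z(X^{-1})\,d^\times X,
\]
where the invariant measure $d^\times X$ gives $K\cap S$ volume one.

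\begin{theorem}[{Satake, see \cite[Chapter~V]{Mac}; Hironaka \cite[Theorem~2]{H99}}]
The maps $\cS\colon\cH_{G'}\to\Lambda_n$ and $\cH_\epsilon\colon\cH_S\to\Lambda_n$ are well-defined linear bijections.
\end{theorem}

By their definitions, both maps send $\one_{K\cap S_n}$ to $1$, and send functions supported on $v(\det X)=k$ to elements homogeneous of degree $k$.

\subsection{The working normalization}\label{ss:normalization}
Define a bijection $\cT\colon\cA_n\to\Lambda_n$ by
\[
\cT f(x)=\cS f\bigl(q^{\frac{1-n}2}x\bigr)\quad(R=F\times F),\qquad
\cT f(x)=\cH_{(-1)^n}f\bigl(q^{\frac{1-n}2}x\bigr)\quad(R=E).
\]
For $P\in\Lambda_n$, let $\Phi_P\in\cH_{G'}$ and $\Psi_P\in\cH_S$ be the functions with $\cT\Phi_P=\cT\Psi_P=P$. Put
\[
D_P(a)=I^1_{\Phi_P}(a)-I^1_{\Psi_P}(a),\qquad a\in(F^\times)^n.
\]
The two factors $\nu(a)$ have ratio $\prod_k\omega(a_k)^{n+k}$. So Theorem~\ref{thm:main} for $\epsilon=(-1)^n$ says exactly that $D_P=0$ for all $P$. The other sign follows from this one. Indeed, $\cH_{-\epsilon}\Psi=\cH_\epsilon((\omega\circ\det)\Psi)$ by homogeneity, and this twist multiplies $\Omega[\Psi,\psi;a]$ by $(-1)^{v(\det a)}$.

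\subsection{Shells and generating series}
Let $\cB_n$ be the space of locally constant $K$-invariant functions on $S_n$ whose support is bounded in $V_n$. It contains the restrictions of all $f\in C_c^\infty(V_n)^K$, and $I^c_f(a)$ is defined for $f\in\cB_n$ and invertible $a$. The \emph{shells} $f^{(k)}=f\cdot\one_{v(\det)=k}$ of $f\in\cB_n$ belong to $\cA_n$ and vanish for $k\ll0$. We attach two formal series to $f$:
\[
\cT f=\sum_k\cT f^{(k)},\qquad
Z_f=\sum_{\mu\in\Z^n}I^0_f(\vp^{\mu_1},\dots,\vp^{\mu_n})\,x_1^{\mu_1}\cdots x_n^{\mu_n}.
\]
The minors $d_i$ are bounded on the support of $f$, so $Z_f$ lies in the ring
\[
\cR_n=\C[[x_1/x_2,\dots,x_{n-1}/x_n,\,x_n]][x_1^{-1}].
\]
Let $C_n$ be the series $Z_f$ for $f=\one_{K\cap S_n}$. It is a power series in the ratios $x_i/x_{i+1}$. Its constant term is $1$, because $u^*u\in K$ forces $u\in N_n$ to be integral. Thus $C_n$ is a unit of $\cR_n$, homogeneous of degree zero. We shall not need its value.

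\section{Elementary properties of the transforms}\label{sec:elementary}

\begin{lemma}\label{lem:series}
For $f\in\cB_n$ we have $Z_f=C_n\,\cT f$.
\end{lemma}

\begin{proof}
Working degree by degree, we may assume $f\in\cA_n$. In the coordinates $X=a[u]$ we have $dX=\prod_{i<n}|d_i|^2\,da\,du$, and $|d_n|^{-n}dX$ is an invariant measure on $S_n$. So, up to a constant, $Z_f(x)$ is the integral of $f$ against
\[
p_x(X)=(q^{1-n}x_n)^{v(d_n)}\prod_{i<n}(\eta q\,x_i/x_{i+1})^{v(d_i)}
\]
for that measure. The series and the integral converge absolutely when all $|x_i/x_{i+1}|<q^{-1}$, since $p_x$ is then bounded on compact subsets of $S_n$.

Suppose $R=F\times F$, and put $\xi=q^{\frac{1-n}2}x$. Then $p_x({}^tuag)=\phi_\xi(a)p_x(g)$, so the right $\GL_n(\cO)$-average of $p_x$ is a multiple of $\phi_\xi$. Suppose $R=E$, and choose $z$ with $(-1)^nq^{-z_{n+1-i}}=q^{\frac{1-n}2}x_i$. Then
\[
q^{-s_{n-i}}=-q\,x_i/x_{i+1}\quad(i<n),\qquad q^{s_1+\dots+s_n}=q^{1-n}x_n.
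\]
Since $d_i(wX^{-1}w)=d_{n-i}(X)/d_n(X)$, with $d_0=1$, the $K$-average of $p_x$ is $\sigma_z(X^{-1})$.

In both cases $Z_f(x)$ is $\cT f(x)$ times a function of $x$ independent of $f$. Taking $f=\one_{K\cap S_n}$ identifies this function as $C_n$.
\end{proof}

Write $e_k$ for the $k$-th elementary symmetric polynomial, and $\check P(x)=P(x^{-1})$.

\begin{lemma}\label{lem:symmetry}
The series $C_n$ is invariant under $x_i\mapsto x_{n+1-i}^{-1}$. For $P\in\Lambda_n$,
\[
D_{e_nP}(a)=D_P(\vp^{-1}a),\qquad D_{\check P}(a)=D_P(wa^{-1}w).
\]
\end{lemma}

\begin{proof}
For $f\in\cA_n$ put
\[
g(X)=\nu(\vp1_n)^{-1}f(\vp^{-1}X),\qquad h(X)=\chi(\det X)^{1-n}f(X^{-1}).
\]
Clearly $I^c_g(a)=I^c_f(\vp^{-1}a)$. Next, $w\,a[u]^{-1}w=(wa^{-1}w)[u']$ with $u'=w(u^*)^{-1}w\in N_n$, and $\theta_c(u)=\theta_{-c}(u')$. Since $\nu(wa^{-1}w)=\nu(a)\chi(\det a)^{1-n}$ and $I_f^{-c}=I_f^c$, we get $I^c_h(a)=I^c_f(wa^{-1}w)$.

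For $c=0$ these identities say that $Z_g=e_nZ_f$ and $Z_h(x)=Z_f(x_n^{-1},\dots,x_1^{-1})$. If $f=\one_{K\cap S_n}$ then $h=f$, which gives the invariance of $C_n$. Now Lemma~\ref{lem:series} shows that $\cT f=P$ implies $\cT g=e_nP$ and $\cT h=\check P$, for either choice of $R$. The identities for $c=1$ finish the proof.
\end{proof}

\section{Fourier transform}\label{sec:fourier}

For $f\in C_c^\infty(V_n)$ put
\[
\hat f(X)=\int_{V_n}f(Y)\,\psi(\Tr(XwYw))\,dY.
\]
This preserves $K$-invariance and fixes the characteristic function $f_n^\circ$ of $V_n\cap M_n(\cO_R)$.

\subsection{The effect on orbital integrals}
Let $B\in S_m$ and $c\in\{0,1\}$. Let $L\subset R^m$ be a sufficiently large dilate of the $\cO_R$-span of a $B$-orthogonal basis. We have the Gauss integral
\begin{equation}\label{eq:gauss}
\int_L\psi\bigl(B[y]-c\tr y_m\bigr)\,dy=\chi(\det B)^{-1}\,\psi\bigl(-c\,(B^{-1})_{mm}\bigr).
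\end{equation}
Indeed, completing the square and diagonalizing reduce this to $c=0$ and $m=1$. For $R=F\times F$ it is then Fourier inversion. For $R=E$, the norm carries $dy$ to $(1+q^{-1})\,dt$ on the elements of even valuation. Inside a large ball, the integral of $\psi$ over the elements of even valuation is $(1+q^{-1})^{-1}$, and over those of odd valuation it is the negative of this. So the integral equals $(-1)^{v(B)}|B|^{-1}$.

\begin{proposition}[Jacquet's inversion formula]\label{prop:jacquet}
Let $f\in C_c^\infty(V_n)$, $c\in\{0,1\}$ and $a\in(F^\times)^{n-1}\times F$. Then
\[
I^{-c}_{\hat f}(a)=\int_F\cdots\int_F I^c_f(p)\,
\psi\Bigl(\sum_{i=1}^np_ia_{n+1-i}-\sum_{i=1}^{n-1}\frac c{p_ia_{n-i}}\Bigr)\,dp_n\cdots dp_1 .
\]
The integral is iterated, and at each stage the integrand agrees on $F^\times$ with an element of $C_c^\infty(F)$.
\end{proposition}

\begin{proof}
For $n=1$ this is the definition of $\hat f$. Let $m=n-1\ge1$. Consider the matrices
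\[
X=\begin{pmatrix}A&Ay\\ y^*A&s+A[y]\end{pmatrix},\qquad
M=\begin{pmatrix}t&tz^*\\ tz&Y+tzz^*\end{pmatrix},
\]
where $A=a'[u]$ with $u\in N_m$, and $y,z\in R^m$, $s\in F$, $t\in F^\times$, $Y\in V_m$. Define $f_t\in C_c^\infty(V_m)$ by
\[
f_t(Y)=\chi(t)^m\int_{R^m}f(M)\,\psi(c\tr z_1)\,dz .
\]
Separating the first row of $N_n$ gives $I^c_f(t,p')=I^c_{f_t}(p')$.

Multiplying out, we find $\Tr(XwMw)=ts+tA[y+wz]+\Tr(AwYw)$. Fourier inversion in the corner entry therefore gives
\[
\int_F\hat f(X)\,\psi(-ts)\,ds=|t|^{2m}\iint f(M)\,\psi\bigl(tA[y+wz]+\Tr(AwYw)\bigr)\,dz\,dY .
\]
The left side has compact support in $y$, and $f(M)$ has compact support in $(z,Y)$. Integrate against $\psi(-c\tr y_m)$ over a large lattice, replace $y$ by $y-wz$ on the right, and apply \eqref{eq:gauss} with $B=tA$. Since $(A^{-1})_{mm}=a_m^{-1}$ and $|t|^{2m}=\chi(t)^{2m}$, the result is
\[
\chi(\det A)\iint\hat f(X)\,\psi(-ts-c\tr y_m)\,ds\,dy=\psi\Bigl(-\frac c{ta_m}\Bigr)\widehat{f_t}(A).
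\]
Now $X=(a',s)\bigl[\begin{smallmatrix}u&uy\\0&1\end{smallmatrix}\bigr]$. Integrating against $\nu(a')\theta_{-c}(u)\,du$ thus yields
\[
\int_FI^{-c}_{\hat f}(a',s)\,\psi(-ts)\,ds=\psi\Bigl(-\frac c{ta_m}\Bigr)I^{-c}_{\widehat{f_t}}(a').
\]
The left side, as a function of $t$, belongs to $C_c^\infty(F)$. Invert this Fourier transform, put $p_1=t$, and apply the formula in rank $m$ to $f_t$.
\end{proof}

\subsection{The effect on spherical transforms}
For $f\in C_c^\infty(V_n)^K$ put
\[
Q_f=\cT f\cdot\prod_{i=1}^n(1-x_i).
\]
The case $c=0$ of the inversion formula gives the functional equation on both sides.

\begin{corollary}\label{cor:functional}
We have $Q_f\in\Lambda_n$ and $Q_{\hat f}(x)=Q_f(q^{-1}x^{-1})$. Moreover $Q_{f_n^\circ}=1$.
\end{corollary}

\begin{proof}
To an $\cO^\times$-invariant $\phi\in C_c^\infty(F)$ attach the Laurent polynomial $(1-x)\sum_k\phi(\vp^k)x^k$. For $\phi=\one_{\vp^k\cO}$ this is $x^k$, and for its Fourier transform $q^{-k}\one_{\vp^{-k}\cO}$ it is $(qx)^{-k}$. So the Fourier transform acts on these polynomials by $x\mapsto(qx)^{-1}$.

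By Proposition~\ref{prop:jacquet}, $I^0_{\hat f}$ arises from $I^0_f$ by $n$ such transforms, one in each variable, with $p_i$ dual to $a_{n+1-i}$. Apply the rule to one variable at a time, coefficient by coefficient in the others. By Lemma~\ref{lem:series}, the substitution $x_i\mapsto(qx_{n+1-i})^{-1}$ carries $C_nQ_f$ to $C_nQ_{\hat f}$. It fixes $C_n$ by Lemma~\ref{lem:symmetry}, and cancelling $C_n$ in each degree gives the functional equation.

The substitution reverses degrees, while the degrees in both $Q_f$ and $Q_{\hat f}$ are bounded below. Hence only finitely many occur, and $Q_f\in\Lambda_n$. For the self-dual function $f_n^\circ$ they are all nonnegative, so only degree zero occurs. That component is $\cT\one_{K\cap S_n}=1$.
\end{proof}

\section{Orbital integrals on singular matrices}\label{sec:boundary}

In this section $m=n-1\ge1$ and $x'=(x_1,\dots,x_m)$. The letter $L$ runs over the $\cO_R$-lattices in $R^m$ that contain $\cO_R^m$. Write $L=g_L\cO_R^m$, with the integral matrix $g_L^{-1}$ in Hermite normal form. Thus $g_L^{-1}$ is upper triangular, its diagonal $b=(b_1,\dots,b_m)$ has entries in a set of representatives for $(\cO_R\cap R^\times)/\cO_R^\times$, and the entries above $b_j$ are taken modulo $b_j$. In particular $g_L\in N_mb^{-1}$, and there are $\prod_j|b_j\bar b_j|^{1-j}$ lattices with a given $b$.

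For $\varphi\in\cB_m$ and $A\in S_m$ put
\[
\Sigma\varphi(A)=\sum_L\varphi(A[g_L]).
\]
The determinant is bounded on the support of $\varphi$, so only finitely many $L$ contribute for a given value of $v(\det A)$.

\begin{lemma}\label{lem:sigma}
The operator $\Sigma$ is a bijection of $\cB_m$, and
\[
\cT(\Sigma\varphi)=\zeta\cdot\cT\varphi,\qquad \zeta=\prod_{j=1}^m\frac1{(1-x_j)(1-\eta x_j)}.
\]
\end{lemma}

\begin{proof}
Since $g_L^{-1}$ is integral, $\Sigma$ preserves the functions supported in $\vp^{-k}M_m(\cO_R)$, for each $k$. The operator $1-\Sigma$ raises the least value of $v(\det)$ on the support. So $\sum_{j\ge0}(1-\Sigma)^j$ is a finite sum on each shell and inverts $\Sigma$.

Translating $u$ and conjugating it by $b$, we get
\[
\int_{N_m}\varphi(a[ug_L])\,du=\prod_j|b_j\bar b_j|^{2j-m-1}\int_{N_m}\varphi(a[b^{-1}u])\,du .
\]
The factor in front, multiplied by the number of lattices with diagonal $b$, is $\prod_j|b_j\bar b_j|^{j-m}=\nu(a[b^{-1}])/\nu(a)$. Hence $I^0_{\Sigma\varphi}(a)=\sum_bI^0_\varphi(a[b^{-1}])$. Since $\sum_{b_j}x_j^{v(b_j\bar b_j)}=(1-x_j)^{-1}(1-\eta x_j)^{-1}$, this says that $Z_{\Sigma\varphi}=\zeta Z_\varphi$. Now use Lemma~\ref{lem:series}.
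\end{proof}

The point of the next proposition is that the formula for $\cT f^\flat$ does not involve $\eta$.

\begin{proposition}\label{prop:boundary}
Let $f\in C_c^\infty(V_n)^K$. There is a function $f^\flat\in\cA_{n-1}$ such that
\[
I^1_f(a',0)=I^1_{f^\flat}(a')\quad\text{for all }a'\in(F^\times)^{n-1},\qquad
\cT f^\flat(x')=Q_f(x',1)\prod_{j<n}(1-q^{-1}x_j).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sigma} there is a unique $\varphi\in\cB_m$ with $\Sigma\varphi(A)=f(\diag(A,0))$ on $S_m$. Put $f^\flat=(\chi\circ\det)\varphi\in\cB_m$.

\emph{Step 1: a sum over lattices.} Given $z\in R^m$, choose $g$ with $g\cO_R^m=\cO_R^m+\cO_Rz$. The $m\times n$ matrix $(1_m\ z)$ equals $(g\ 0)k$ for some $k\in\GL_n(\cO_R)$. Hence
\[
f\bigl(A[(1_m\ z)]\bigr)=\Sigma\varphi(A[g])=\sum_{L\ni z}\varphi(A[g_L]).
\]
For $A=a'[u]$, the matrix $A[(1_m\ z)]$ is $(a',0)\bigl[\begin{smallmatrix}u&uz\\0&1\end{smallmatrix}\bigr]$. Integrate over $u$ and $z$. Using $\nu(a',0)=\chi(\det A)\nu(a')$ and $\chi(\det A[g_L])=\chi(\det A)\vol(L)$, we obtain the finite sum
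\begin{equation}\label{eq:lattices}
I^c_f(a',0)=\nu(a')\sum_L\Bigl(\frac1{\vol(L)}\int_L\psi(c\tr z_m)\,dz\Bigr)\int_{N_m}f^\flat(a'[ug_L])\,\theta_c(u)\,du .
\end{equation}

\emph{Step 2: the case $c=1$.} The last coordinates of the vectors of $L$ fill out $b_m^{-1}\cO_R$. So the first integral in \eqref{eq:lattices} vanishes unless $b_m$ is a unit. The function $u\mapsto f^\flat(a'[ug_L])$ is right invariant under $g_LN_m(\cO_R)g_L^{-1}$. So the second integral vanishes unless $\theta_1$ is trivial on this group, that is, unless $b_1\mid b_2\mid\dots\mid b_m$. Together these conditions force every $b_j$ to be a unit. Only $L=\cO_R^m$ remains, and $I^1_f(a',0)=I^1_{f^\flat}(a')$.

\emph{Step 3: the case $c=0$.} Here \eqref{eq:lattices} reads $I^0_f(a',0)=I^0_{\Sigma f^\flat}(a')$. As $I^0_f(a',\cdot)\in C_c^\infty(F)$, its value at $0$ is the finite telescoping sum $\sum_k\bigl(I^0_f(a',\vp^k)-I^0_f(a',\vp^{k-1})\bigr)$. Passing to generating series, we get
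\[
\zeta\,C_m\,\cT f^\flat=Z_{\Sigma f^\flat}=\bigl[(1-x_n)Z_f\bigr]_{x_n=1}
=C_n(x',1)\,Q_f(x',1)\prod_{j<n}(1-x_j)^{-1}.
\]
We may set $x_n=1$ factor by factor because, in each of $C_n$, $Q_f$ and $(1-x_j)^{-1}$ with $j<n$, a given monomial in $x'$ occurs with only finitely many powers of $x_n$. Since $\zeta C_m$ is a unit of $\cR_m$,
\[
\cT f^\flat=W\cdot Q_f(x',1)
\]
for some $W\in\cR_m$ independent of $f$.

To find $W$, take $f=f_n^\circ$. Then $Q_f=1$ and $\Sigma\varphi=f_m^\circ$, so Corollary~\ref{cor:functional} and Lemma~\ref{lem:sigma} give $\cT\varphi=\prod_j(1-\eta x_j)$. Multiplication by $\chi\circ\det$ replaces $x'$ by $\eta q^{-1}x'$. As $\eta^2=1$, we get $W=\prod_j(1-q^{-1}x_j)$. Finally, for every $f$ the transform $\cT f^\flat$ is now a Laurent polynomial. So $f^\flat$ has finitely many nonzero shells and lies in $\cA_m$.
\end{proof}

\section{Proof of Offen's spherical transfer theorem}\label{sec:proof}

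Recall that $J$ is the space of $P\in\Lambda_n$ such that $D_P(a)=0$ whenever $a_n\in\cO$. It is graded, because replacing $P$ by its component of degree $k$ cuts $D_P$ off to the set $v(\det a)=k$. Expand
\begin{equation}\label{eq:U}
\prod_{i=1}^n\frac{1-qx_i}{1-x_i}=\sum_{k\ge0}U_k,
\end{equation}
with $U_k\in\Lambda_n$ homogeneous of degree $k$ and $U_0=1$.

\begin{proposition}\label{prop:stable}
Let $n\ge2$, and assume Theorem~\ref{thm:main} in rank $n-1$. Then $U_kJ\subset J$ for all $k$.
\end{proposition}

\begin{proof}
Let $P\in J$ be homogeneous of degree $d$. Put $P'=e_n^{-1}\check P$, $\Phi=\Phi_{P'}$ and $\Psi=\Psi_{P'}$. We extend $\Phi$ and $\Psi$ by zero to singular matrices, and put $\Delta=I^1_{\hat\Phi}-I^1_{\hat\Psi}$.

We have $Q_\Phi=Q_\Psi=\check P\prod_i(x_i^{-1}-1)$, so Corollary~\ref{cor:functional} gives
\begin{equation}\label{eq:Q}
Q_{\hat\Phi}=Q_{\hat\Psi}=q^dP\prod_{i=1}^n(qx_i-1).
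\end{equation}
By Proposition~\ref{prop:boundary}, the functions $\hat\Phi^\flat$ and $\hat\Psi^\flat$ have the same transform. The theorem in rank $n-1$ therefore gives $\Delta(a',0)=0$.

By Lemma~\ref{lem:symmetry}, $D_{P'}(p)=D_P(\vp^{-1}wp^{-1}w)$. The last entry of this argument is $(\vp p_1)^{-1}$, so $D_{P'}(p)=0$ unless $p_1\in\cO$. The kernel in Proposition~\ref{prop:jacquet} is the same for both choices of $R$. Hence $\Delta(a)$ is the iterated integral of $D_{P'}(p)$ against that kernel, in which $a_n$ appears only through $\psi(p_1a_n)$. It follows that
\[
\Delta(a',a_n)=\Delta(a',0)=0\qquad\text{for all }a_n\in\cO.
\]

By \eqref{eq:U} and \eqref{eq:Q}, the shells $\hat\Phi^{(d+k)}$ and $\hat\Psi^{(d+k)}$ both have transform $(-1)^nq^dU_kP$. Thus $(-1)^nq^dD_{U_kP}$ is $\Delta$ cut off to $v(\det a)=d+k$, and $U_kP\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
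By \S\ref{ss:normalization} we must show that $D_P=0$ for every $P\in\Lambda_n$. For $n=1$ we have $\cT f=\sum_kf(\vp^k)x^k$ on both sides, so $\Phi_P=\Psi_P$ and $D_P=0$.

Let $n\ge2$, and assume the theorem in rank $n-1$. Clearing the denominator in \eqref{eq:U} and comparing terms of degree $k$ gives
\[
(q^k-1)\,e_k=\sum_{j=1}^k(-1)^jU_j\,e_{k-j}\qquad(1\le k\le n).
\]
So each $e_k$ is a polynomial in the $U_j$, and Proposition~\ref{prop:stable} yields $e_nJ\subset J$.

Now let $P\in\Lambda_n$ be arbitrary. If $X=a[u]$ is invertible, then $a_n^{-1}=(X^{-1})_{nn}$, and this entry is bounded on the supports of $\Phi_P$ and $\Psi_P$. Hence $D_P(a)=0$ when $|a_n|$ is small enough. By Lemma~\ref{lem:symmetry}, the condition $e_n^{-k}P\in J$ means that $D_P(a)=0$ for $a_n\in\vp^k\cO$, so it holds for large $k$. Since $e_nJ\subset J$, it holds for every $k\in\Z$. Therefore $D_P=0$.
\end{proof}

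\begin{corollary}[Jacquet \cite{J04}]
For every invertible diagonal matrix $a$,
\[
\Omega'[\one_{\GL_n(\cO)},\psi;a]=\prod_{k=1}^{n-1}\omega(a_1\cdots a_k)\;\Omega[\one_{S\cap\GL_n(\cO_E)},\psi;a].
\]
The same identity holds for the characteristic functions of $M_n(\cO)$ and of the integral Hermitian matrices, and there $a_n=0$ is also allowed.
\end{corollary}

\begin{proof}
The first assertion is $D_1=0$. For the second, Corollary~\ref{cor:functional} shows that the two functions $f_n^\circ$ have the same transform. Apply the theorem to each shell when $a_n\ne0$, and to the functions of Proposition~\ref{prop:boundary} when $a_n=0$ and $n\ge2$. The case $n=1$ is immediate.
\end{proof}

\begin{thebibliography}{FLO12}

\bibitem[BP21]{BP} R.~Beuzart-Plessis, \emph{A new proof of Jacquet--Rallis's fundamental lemma}, Duke Math. J. \textbf{170} (2021); arXiv:1901.02653.

\bibitem[FLO12]{FLO12} B.~Feigon, E.~Lapid and O.~Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES \textbf{115} (2012), 185--323.

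\bibitem[GJ72]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[H98]{H98} Y.~Hironaka, \emph{Local zeta functions on Hermitian forms and its application to local densities}, J. Number Theory \textbf{71} (1998), 40--64.

\bibitem[H99]{H99} Y.~Hironaka, \emph{Spherical functions and local densities on Hermitian forms}, J. Math. Soc. Japan \textbf{51} (1999), 553--581.

\bibitem[J03]{J03} H.~Jacquet, \emph{Smooth transfer of Kloosterman integrals}, Duke Math. J. \textbf{120} (2003), 121--152.

\bibitem[J04]{J04} H.~Jacquet, \emph{Kloosterman identities over a quadratic extension}, Ann. of Math. \textbf{160} (2004), 755--779.

\bibitem[J05]{J05} H.~Jacquet, \emph{Kloosterman identities over a quadratic extension II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 609--669.

\bibitem[J09]{J09} H.~Jacquet, \emph{Archimedean Rankin--Selberg integrals}, in: Automorphic forms and $L$-functions II, Contemp. Math. 489, Amer. Math. Soc., 2009.

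\bibitem[M95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MW26a]{MW1} Z.~Mao and C.~Wan, \emph{A local Fourier-transform proof of Offen's spherical transfer theorem}, arXiv:2610.40819.

\bibitem[MW26b]{MW2} Z.~Mao and C.~Wan, \emph{The unit and spherical Hecke fundamental lemmas for the Friedberg--Jacquet comparison}, arXiv:2611.39863.

\bibitem[N99]{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental de Jacquet et Ye en caract\'eristique positive}, Duke Math. J. \textbf{96} (1999), 473--520.

\bibitem[O06]{O06} O.~Offen, \emph{A remark on the fundamental lemma of Jacquet}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 733--736.

\bibitem[O09]{O09} O.~Offen, \emph{Unitary periods and Jacquet's relative trace formula}, in: Automorphic forms and $L$-functions I, Contemp. Math. 488, Amer. Math. Soc., 2009.

\bibitem[S22]{Sak} Y.~Sakellaridis, \emph{Transfer operators and Hankel transforms between relative trace formulas, II: Rankin--Selberg theory}, Adv. Math. \textbf{394} (2022).

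\bibitem[T63]{Tam} T.~Tamagawa, \emph{On the $\zeta$-functions of a division algebra}, Ann. of Math. \textbf{77} (1963), 387--405.

\end{thebibliography}

\end{document}
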